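\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Con}{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}

\title[The Coffman--Kundu--Wootters inequality]{The Coffman--Kundu--Wootters inequality:
partners of arbitrary dimension and a determinant form}
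\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the monogamy inequality $\sum_i\Con(A|B_i)^2\le\Con(A|B_1\cdots B_n)^2$ for the concurrence between
a qubit $A$ and systems $B_1,\dots,B_n$ of arbitrary finite dimensions.  For qubits $B_i$ this is the
inequality of Coffman, Kundu and Wootters, proved for all $n$ by Osborne and Verstraete; it is known to fail
when $A$ has dimension three.  The same proof applies to a class of convex roofs that contains the
entanglement of formation.  For $A$ of any dimension $k$ we prove the corresponding inequality for the $k$-th
power of the $G$-concurrence, and we show, by an example built from random unitaries on a tree, that the
exponent $k$ is optimal up to an absolute constant factor.  All the inequalities come from one orthogonal
splitting $Y=XH+iKX$ of a matrix $Y$ relative to a matrix $X$, with $H$ and $K$ Hermitian: the eigenbases of
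$H$ and $K$ give decompositions of the two marginals of a tripartite pure state whose costs are complementary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}
All Hilbert spaces carrying states are finite-dimensional.  Let $E\ge0$ be a function of unit vectors
$\psi\in A\otimes B$ that depends only on the spectrum of the marginal $\rho_A=\Tr_B\psi\psi^*$.  We extend it
to all vectors by $E(t\psi)=\abs t^2E(\psi)$, and to positive semidefinite operators by the \emph{convex roof}
\begin{equation}\label{eq:roof}
E(\rho)=\inf\Bigl\{\sum_iE(\phi_i):\ \rho=\sum_i\phi_i\phi_i^*\Bigr\},
\end{equation}
the sums being finite.  Given a state of several systems, $E(A|B)$ denotes the value of $E$ on its marginal on
$A\otimes B$.  The \emph{concurrence} $\Con$ is the convex roof of $(2-2\Tr\rho_A^2)^{1/2}$.  If $A$ is a
qubit, this expression equals $2(\det\rho_A)^{1/2}$.

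Coffman, Kundu and Wootters \cite{CKW} conjectured that states of qubits $A,B_1,\dots,B_n$ satisfy
\begin{equation}\label{eq:CKW}
\Con(A|B_1)^2+\dots+\Con(A|B_n)^2\le\Con(A|B_1\cdots B_n)^2 ,
\end{equation}
and proved this for $n=2$.  Osborne and Verstraete \cite{OV} proved it for all $n$.  Inequality \eqref{eq:CKW}
is the basic quantitative form of the monogamy of entanglement.  It does not extend to all dimensions: Ou
\cite{Ou} found a counterexample in $\C^3\otimes\C^3\otimes\C^3$, and Kim and Sanders \cite{KS} found one in
$\C^3\otimes\C^2\otimes\C^2$.  In both, the distinguished system $A$ has dimension three.  This leaves the
following two questions.

\begin{problem}\label{prob}
\textup{(a)} Does \eqref{eq:CKW} hold whenever $A$ is a qubit, whatever the dimensions of its partners
$B_1,\dots,B_n$?  \textup{(b)} Which inequality takes its place when $\dim A\ge3$?
\end{problem}

Kim, Das and Sanders \cite{KDS} proposed to replace $\Con$ in \eqref{eq:CKW}, in all dimensions, by the convex
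roof $\mathcal N$ of the negativity $(\Tr\rho_A^{1/2})^2-1$.  If $A$ is a qubit, then $\mathcal N=\Con$, so
part (a) is also the case $\dim A=2$ of their proposal.

\subsection{Known results}
Table~\ref{tab:known} summarises the earlier results on \eqref{eq:CKW} of which we are aware; it may omit
recent preprints.

\begin{table}[ht]
\caption{Earlier results on \eqref{eq:CKW}.}\label{tab:known}
\begin{tabular}{@{}lll@{}}
\toprule
Case & Status & Reference\\
\midrule
three qubits & true & \cite{CKW}\\
$A$ and all partners but one are qubits & true & \cite{OV}\\
generalized $W$ states, any dimensions & true, with equality & \cite{KS}\\
$\dim A=3$ & false & \cite{Ou,KS}\\
\bottomrule
\end{tabular}
\end{table}

The proofs in \cite{CKW,OV} depend on Wootters' formula for the concurrence of two qubits \cite{Wootters}.  No
such formula is available for a general state of a qubit and a larger system.  For systems of qubits, the
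squared entanglement of formation also satisfies \eqref{eq:CKW} \cite{BXW,OCF}; this is deduced from
\eqref{eq:CKW} and, once more, Wootters' formula.

In arbitrary dimensions the squashed entanglement is monogamous \cite{KW}, whereas the entanglement of
formation satisfies no nontrivial monogamy relation that is independent of the dimensions \cite{Lancien}.
Gour and Guo \cite{GG1,GG2} studied a qualitative notion of monogamy, which concerns the states with
$E(A|B)=E(A|BC)$, and established it for several convex roofs, among them the $G$-concurrence defined below.
They call the least exponent $\alpha$ for which $E^\alpha$ satisfies a monogamy inequality the \emph{monogamy
power} of $E$.  Their arguments do not determine it, and they allow it to depend on all the dimensions.

\subsection{Main results}
The answer to Problem~\ref{prob}(a) is affirmative.

\begin{theorem}[concurrence]\label{thm:CKW}
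Let $A$ be a qubit and let $B_1,\dots,B_n$ have arbitrary dimensions.  Then \eqref{eq:CKW} holds for every
state, pure or mixed, on $A\otimes B_1\otimes\dots\otimes B_n$.
\end{theorem}

The $W$ states give equality with all terms positive \cite{CKW}, so the exponent $2$ cannot be lowered.  In
view of \cite{KS}, inequality \eqref{eq:CKW} holds for all partners exactly when $\dim A\le2$.  Our proof does
not use Wootters' formula or any of the cases in Table~\ref{tab:known}, and it applies to other measures.

\begin{definition}\label{def:adm}
A continuous concave function $f\colon[0,1]\to[0,\infty)$ with $f(0)=0$ and $f(t)=f(1-t)$ is
\emph{admissible} if $f(t)/\sqrt{t(1-t)}$ is nondecreasing on $(0,\frac12]$.  If $A$ is a qubit, $E_f$ is the
convex roof of $\psi\mapsto f(t)$, where $t$ and $1-t$ are the eigenvalues of $\rho_A$.
\end{definition}

\begin{theorem}[other convex roofs]\label{thm:f}
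Let $A$ be a qubit, let $B_1,\dots,B_n$ have arbitrary dimensions, and let $f$ be admissible.  Then every
state satisfies
\[
E_f(A|B_1)^2+\dots+E_f(A|B_n)^2\le E_f(A|B_1\cdots B_n)^2 .
\]
In particular this holds for the entanglement of formation $E_F$.
\end{theorem}

Theorem~\ref{thm:CKW} is the case $f(t)=2\sqrt{t(1-t)}$.  The statement on $E_F$ removes from \cite{BXW,OCF}
the assumption that the partners are qubits.

\subsection{A second theorem: the determinant form}
Let $\dim A=k\ge2$.  The \emph{$G$-concurrence} $G$ of Gour \cite{Gour} is the convex roof of
$k(\det\rho_A)^{1/k}$.  It takes values in $[0,1]$ on states, and $G=\Con$ for $k=2$.  It gives an answer to
Problem~\ref{prob}(b) with no restriction on any dimension.

\begin{theorem}[determinant form]\label{thm:G}
Let $\dim A=k\ge2$.
\begin{enumerate}
\item[(i)] For all $B_1,\dots,B_n$ and all states,
\begin{equation}\label{eq:G}
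G(A|B_1)^k+\dots+G(A|B_n)^k\le G(A|B_1\cdots B_n)^k .
\end{equation}
\item[(ii)] There are systems $B,C$ and a pure state on $A\otimes B\otimes C$ with
\[
G(A|B)\ge1-\frac{c_0}k,\qquad G(A|C)\ge1-\frac{c_0}k,
\]
where $c_0$ is an absolute constant.  Hence, for $k\ge2c_0$, the exponent $k$ in \eqref{eq:G} cannot be
replaced by a positive exponent smaller than $k\log2/(2c_0)$.
\end{enumerate}
\end{theorem}

Thus the monogamy power of $G$, taken over all partners, is exactly $2$ for $k=2$ and is of order $k$ as
$k\to\infty$.  We do not determine its exact value for $k\ge3$.

\subsection{Sketch of the proof}
Convexity and induction reduce the inequalities to pure states of three systems $A,B,C$.  The rest of the
argument has three parts.

\emph{Matrices.}  A pure state is a $k$-tuple of matrices $M_j\colon C\to B$, and each orthonormal basis
$(v)$ of $C$ decomposes the marginal on $A\otimes B$.  The entanglement of a term is controlled by the squared
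norms of the vectors $M_jv$, where $\norm{M_2v}^2$ may be replaced by the squared distance from $M_2v$ to the
line through $M_1v$.  These quantities can be summed over $v$ (Section~\ref{sec:reduction}).

\emph{Splitting.}  If $M_1$ is invertible, then $M_2=M_1H+iKM_1$ with Hermitian $H,K$, and the two terms are
orthogonal for the real trace inner product.  In an eigenbasis of $H$ the first term does not contribute to
the distances.  In an eigenbasis of $K$, which decomposes the marginal on $A\otimes C$, the second term does
not.  The two sums of squared distances therefore add up to at most $\norm{M_2}^2$
(Proposition~\ref{prop:split}).

\emph{The example.}  For Theorem~\ref{thm:G}(ii) we need matrices for which the Gram matrices of
$(M_jv)_j$ and of $(M_j^*u)_j$ are close to scalar for all $v,u$.  Random unitaries give this in the Frobenius
norm.  A determinant also sees the smallest eigenvalue.  We place the unitaries on the edges of a weighted
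tree, in such a way that a vector with a nearly singular Gram matrix must reach far from the root, where the
state has little weight (Section~\ref{subsec:example}).

\subsection{Role of the computer}
No step depends on a computer calculation.  The proofs of the inequalities use only linear algebra.  The
example uses two results on free groups, which are stated in the proof of Lemma~\ref{lem:unitaries}.

\section{From monogamy to a matrix inequality}\label{sec:reduction}

\emph{Conventions.}  Inner products are conjugate linear in the first variable.  For matrices,
$\ip XY=\Tr X^*Y$, $\norm X$ is the Frobenius norm, and $\norm X_\op$ is the operator norm.  We write
$\Gamma(x_1,\dots,x_k)=(\ip{x_i}{x_j})_{i,j}$ for a Gram matrix.  Logarithms are natural.

\subsection{Reduction to pure states of three systems}
The following standard argument is included for completeness.

\begin{lemma}\label{lem:pure}
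Fix $A$, a convex roof $E$ and $\alpha\ge1$.  Suppose that
\begin{equation}\label{eq:three}
E(A|B)^\alpha+E(A|C)^\alpha\le E(A|BC)^\alpha
\end{equation}
for all $B,C$ and all pure states.  Then $\sum_iE(A|B_i)^\alpha\le E(A|B_1\cdots B_n)^\alpha$ for all
$B_1,\dots,B_n$ and all states.
\end{lemma}

\begin{proof}
By \eqref{eq:roof}, $E$ is positively homogeneous and subadditive on positive semidefinite operators.  Let
$\rho=\sum_i\phi_i\phi_i^*$ be a state on $A\otimes B\otimes C$.  Subadditivity, Minkowski's inequality and
the hypothesis give
\[
\bigl(E(\rho_{AB})^\alpha+E(\rho_{AC})^\alpha\bigr)^{1/\alpha}
\le\sum_i\bigl(E(\Tr_C\phi_i\phi_i^*)^\alpha+E(\Tr_B\phi_i\phi_i^*)^\alpha\bigr)^{1/\alpha}
\le\sum_iE(\phi_i).
\]
Taking the infimum proves \eqref{eq:three} for $\rho$.  Now take $B=B_1$ and $C=B_2\otimes\dots\otimes B_n$,
and use induction on $n$.
\end{proof}

\subsection{Decompositions of the two marginals}
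Let $e_1,\dots,e_k$ be an orthonormal basis of $A$.  The marginal on $A$ of a vector $\sum_je_j\otimes x_j$ is
the transpose of $\Gamma(x_1,\dots,x_k)$.  In particular,
\begin{equation}\label{eq:Ggram}
G\Bigl(\sum_je_j\otimes x_j\Bigr)=k\,\bigl(\det\Gamma(x_1,\dots,x_k)\bigr)^{1/k}.
\end{equation}
Let $B=\C^p$ and $C=\C^q$, identify $B\otimes C$ with the $p\times q$ matrices, and write a vector of
$A\otimes B\otimes C$ as
\begin{equation}\label{eq:psi}
\psi=\sum_{j=1}^ke_j\otimes M_j .
\end{equation}
For $v\in\C^q$ and $u\in\C^p$ put
\[
\psi_v=\sum_je_j\otimes M_jv\in A\otimes B,\qquad
\psi^u=\sum_je_j\otimes\overline{M_j^*u}\in A\otimes C .
\]
The conjugation in $\psi^u$ does not affect the spectrum of the Gram matrix.  A finite family of vectors $v$
is a \emph{resolution of the identity} if $\sum_vvv^*=I$; every orthonormal basis is one.

\begin{lemma}[{\cite{HJW}}]\label{lem:HJW}
Up to zero terms, the finite decompositions of $\rho_{AB}=\Tr_C\psi\psi^*$ are the sums
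$\sum_v\psi_v\psi_v^*$ over resolutions of the identity of $\C^q$.  The same holds for $\rho_{AC}$, the
vectors $\psi^u$ and resolutions of the identity of $\C^p$.
\end{lemma}

\begin{proof}
The linear map $T\colon v\mapsto\psi_v$ satisfies $TT^*=\rho_{AB}$, so each resolution gives a decomposition.
Conversely, if $TT^*=\sum_i\phi_i\phi_i^*$, then $\phi_i=Tv_i$ for unique vectors $v_i\perp\ker T$, and
$\sum_iv_iv_i^*$ is the projection onto $(\ker T)^\perp$.  Add an orthonormal basis of $\ker T$.  For
$\rho_{AC}$, transpose the matrices $M_j$ and replace $u$ by $\bar u$.
\end{proof}

\subsection{Bounds in terms of distances}
For vectors $x,y$ of the same space define
\[
\delta(x,y)=\min_{z\in\C}\norm{y-zx}^2\quad(x\ne0),\qquad\delta(0,y)=0 .
\]
In both cases
\begin{equation}\label{eq:delta}
\det\Gamma(x,y)=\norm x^2\delta(x,y),\qquad\delta(x,y)\le\norm y^2 .
\end{equation}
For admissible $f$ put $F(a,b)=(a+b)f\bigl(b/(a+b)\bigr)$ for $a,b\ge0$, with $F(0,0)=0$.  This function is
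concave and positively homogeneous, hence superadditive.  If the marginal of $\phi\in\C^2\otimes B$ on $\C^2$
has eigenvalues $a,b$, then $E_f(\phi)=F(a,b)$.

\begin{lemma}\label{lem:F}
Let $f$ be admissible.
\begin{enumerate}
\item[(a)] $E_f(e_1\otimes x+e_2\otimes y)\le F\bigl(\norm x^2,\delta(x,y)\bigr)$ for all $x,y$.
\item[(b)] If $0\le b'\le b\le a$ and $b>0$, then $F(a,b')^2\le\frac{b'}b\,F(a,b)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Definition~\ref{def:adm} there is a nondecreasing function $g\ge0$ on $(0,\frac12]$ with
\begin{equation}\label{eq:g}
F(a,b)=\sqrt{ab}\;g\Bigl(\frac{\sqrt{ab}}{a+b}\Bigr)\qquad(a,b>0).
\end{equation}
(a) Let $\Delta=\det\Gamma(x,y)$.  If $\Delta=0$, the left side vanishes.  Otherwise it equals
$\sqrt\Delta\,g\bigl(\sqrt\Delta/(\norm x^2+\norm y^2)\bigr)$.  By \eqref{eq:delta}, the right side is the
same expression with $\norm y^2$ replaced by $\delta(x,y)\le\norm y^2$, so it is at least as large.

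(b) This is trivial for $b'=0$.  Otherwise it follows from \eqref{eq:g}, because $\sqrt{at}/(a+t)$ increases
with $t$ on $(0,a]$.
\end{proof}

\begin{proposition}\label{prop:cost}
Let $\psi$ be as in \eqref{eq:psi}, put $\lambda_j=\norm{M_j}^2$, let $(v)$ be an orthonormal basis of $\C^q$,
and put $\beta=\sum_v\delta(M_1v,M_2v)$.
\begin{enumerate}
\item[(a)] If $k=2$ and $f$ is admissible, then $E_f(A|B)\le F(\lambda_1,\beta)$.
\item[(b)] For every $k\ge2$, $G(A|B)^k\le k^k\,\lambda_1\,\beta\,\lambda_3\cdots\lambda_k$.
\end{enumerate}
The same bounds hold for $A|C$ with $\beta$ replaced by $\gamma=\sum_u\delta(M_1^*u,M_2^*u)$, where $(u)$ is
any orthonormal basis of $\C^p$.
\end{proposition}

\begin{proof}
We use the decomposition $\rho_{AB}=\sum_v\psi_v\psi_v^*$ and the identities $\sum_v\norm{M_jv}^2=\lambda_j$.
Part (a) follows from Lemma~\ref{lem:F}(a) and the superadditivity of $F$.

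A Gram determinant is the product of the squared distances of each vector from the span of its predecessors.
Hence
\[
\det\Gamma(M_1v,\dots,M_kv)\le\norm{M_1v}^2\,\delta(M_1v,M_2v)\prod_{j\ge3}\norm{M_jv}^2 ;
\]
if $M_1v=0$, both sides are zero.  Take $k$-th roots, sum over $v$, and apply H\"older's inequality with $k$
equal exponents.  With \eqref{eq:Ggram} this gives (b).  For $A|C$ use the vectors $\psi^u$.
\end{proof}

It remains to choose the two bases so that $\beta+\gamma\le\lambda_2$.

\section{The splitting and the proofs of the theorems}\label{sec:proofs}

\subsection{The matrix inequality}

\begin{proposition}\label{prop:split}
For all complex $p\times q$ matrices $X,Y$ there are orthonormal bases $(v)$ of $\C^q$ and $(u)$ of $\C^p$
such that
\begin{equation}\label{eq:split}
\sum_v\delta(Xv,Yv)+\sum_u\delta(X^*u,Y^*u)\le\norm Y^2 .
\end{equation}
\end{proposition}

\begin{proof}
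The case $X=0$ is trivial.  The statement is unchanged if $X$ and $Y$ are multiplied by the same unitaries on
the left and on the right.  So we may assume that
\[
X=\begin{pmatrix}D&0\\0&0\end{pmatrix},\qquad Y=\begin{pmatrix}Y_{11}&Y_{12}\\Y_{21}&Y_{22}\end{pmatrix},
\]
where $D$ is a positive definite $m\times m$ matrix; some blocks may be empty.

The sets $\{DH:H=H^*\}$ and $\{iKD:K=K^*\}$ are real subspaces of $M_m(\C)$, each of real dimension $m^2$.
They are orthogonal for $\operatorname{Re}\ip\cdot\cdot$, because $\ip{DH}{iKD}=i\Tr(H\cdot DKD)$ and the
trace of a product of two Hermitian matrices is real.  They therefore span $M_m(\C)$, and there are Hermitian
$H,K$ with
\begin{equation}\label{eq:HK}
Y_{11}=DH+iKD,\qquad\norm{Y_{11}}^2=\norm{DH}^2+\norm{KD}^2 .
\end{equation}

Let $(v)$ consist of the vectors $v_0\oplus0$, where $v_0$ runs through an orthonormal eigenbasis of $H$, and
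of an orthonormal basis of $\ker X$.  The latter vectors contribute nothing, as $\delta(0,y)=0$.  If
$Hv_0=hv_0$ and $v=v_0\oplus0$, then $Yv-hXv=iKDv_0\oplus Y_{21}v_0$.  Hence
\[
\sum_v\delta(Xv,Yv)\le\norm{KD}^2+\norm{Y_{21}}^2 .
\]
In the same way, form $(u)$ from an orthonormal eigenbasis of $K$ and an orthonormal basis of $\ker X^*$.  We
have $Y_{11}^*=HD-iDK$.  So if $Ku_0=\kappa u_0$ and $u=u_0\oplus0$, then
$Y^*u+i\kappa X^*u=HDu_0\oplus Y_{12}^*u_0$, and
\[
\sum_u\delta(X^*u,Y^*u)\le\norm{DH}^2+\norm{Y_{12}}^2 .
\]
By \eqref{eq:HK} the two bounds add up to $\norm Y^2-\norm{Y_{22}}^2$.
\end{proof}

\begin{remark}\label{rem:credit}
The splitting \eqref{eq:HK} is classical: it is the decomposition of a tangent vector at a purification into
its horizontal and vertical parts, which underlies Uhlmann's parallel transport \cite{Uhlmann}.  What we use
here is that each of its two Hermitian coefficients supplies a decomposition of one of the marginals.
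\end{remark}

\subsection{Proofs of the inequalities}\label{subsec:ineq}
Let $\psi\in A\otimes B\otimes C$ be a unit vector.  In \eqref{eq:psi} choose $(e_j)$ to be an eigenbasis of
$\rho_A$, so that the numbers $\lambda_j=\norm{M_j}^2$ are its eigenvalues, and order them decreasingly.  Apply
Proposition~\ref{prop:split} to $X=M_1$ and $Y=M_2$.  For the resulting bases, the numbers $\beta,\gamma\ge0$
of Proposition~\ref{prop:cost} satisfy
\begin{equation}\label{eq:budget}
\beta+\gamma\le\lambda_2\le\lambda_1 .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:CKW} and~\ref{thm:f}]
Here $k=2$.  If $\lambda_2=0$, then $\beta=\gamma=0$ and $E_f(A|B)=E_f(A|C)=0$.  Otherwise
Proposition~\ref{prop:cost}(a), Lemma~\ref{lem:F}(b) and \eqref{eq:budget} give
\[
E_f(A|B)^2+E_f(A|C)^2\le F(\lambda_1,\beta)^2+F(\lambda_1,\gamma)^2
\le\frac{\beta+\gamma}{\lambda_2}\,F(\lambda_1,\lambda_2)^2\le E_f(A|BC)^2 .
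\]
Lemma~\ref{lem:pure} with $\alpha=2$ now gives the inequality of Theorem~\ref{thm:f}.  The function
$2\sqrt{t(1-t)}$ is admissible, which proves Theorem~\ref{thm:CKW}.

The entanglement of formation is $E_f$ for the concave function $f(t)=-t\log t-(1-t)\log(1-t)$.  The
derivative of $f(t)/\sqrt{t(1-t)}$ has the sign of
\[
2t(1-t)f'(t)-(1-2t)f(t)=(1-t)\log(1-t)-t\log t .
\]
The right side vanishes at $0$ and at $\frac12$, and its second derivative $\frac1{1-t}-\frac1t$ is negative in
between.  It is therefore nonnegative on $[0,\frac12]$, and $f$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}\textup{(i)}]
By Proposition~\ref{prop:cost}(b) and \eqref{eq:budget},
\[
G(A|B)^k+G(A|C)^k\le k^k\lambda_1(\beta+\gamma)\lambda_3\cdots\lambda_k\le k^k\det\rho_A=G(A|BC)^k .
\]
Apply Lemma~\ref{lem:pure} with $\alpha=k$.
\end{proof}

\subsection{The order of the exponent}\label{subsec:example}
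We now prove Theorem~\ref{thm:G}(ii).  The next lemma combines Haagerup's inequality with strong convergence.
Collins \cite{Collins} used this combination to produce channels all of whose outputs are nearly maximally
mixed.

\begin{lemma}\label{lem:unitaries}
For every $m$ there are $d$ and unitaries $U_1,\dots,U_m\in M_d(\C)$ such that
\begin{equation}\label{eq:Haagerup}
\Bigl\lVert\sum_wa_w\,w(U_1,\dots,U_m)\Bigr\rVert_\op\le4\Bigl(\sum_w\abs{a_w}^2\Bigr)^{1/2}
\end{equation}
for all scalars $a_w$, where $w$ runs through the reduced words of length two in the free group $\mathbb F_m$.
\end{lemma}

\begin{proof}
Haagerup's inequality \cite[Lemma~1.4]{Haagerup} states that, in the left regular representation of
$\mathbb F_m$, a linear combination of reduced words of length $\ell$ has norm at most $\ell+1$ times the
Euclidean norm of its coefficients.  Collins and Male \cite{CM} proved that, for independent Haar unitaries in
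$M_d(\C)$, the operator norm of any fixed noncommutative polynomial in the unitaries and their adjoints
converges almost surely, as $d\to\infty$, to its norm in that representation.  Hence there are unitaries for
which the left side of \eqref{eq:Haagerup} is at most $\frac72$ for all $a$ in a fixed finite $\frac18$-net of
the unit sphere.  The supremum $\sigma$ of the left side over the whole sphere then satisfies
$\sigma\le\frac72+\frac\sigma8$, that is, $\sigma\le4$.
\end{proof}

\emph{The state.}  Put $r=64$ and $\theta=1/(8r)$.  Consider the rooted tree of depth $k$ in which every vertex
$t$ of depth less than $k$ has a set $\ch(t)$ of $r$ children.  An edge $e=\{s,t\}$ between the depths $\ell$
and $\ell+1$ gets the weight $m_{st}=m_{ts}=\theta^\ell$.  Choose unitaries $U_{e,j}\in M_d(\C)$, indexed by
the edges $e$ and by $1\le j\le k$, which together satisfy \eqref{eq:Haagerup}.  For $e=\{s,t\}$ put
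$U^j_{st}=U_{e,j}$ if $t$ has even depth, and $U^j_{st}=U_{e,j}^*$ if $t$ has odd depth.

Attach a copy of $\C^d$ to each vertex.  Let $C$ be the sum of the copies at even depth and $B$ the sum of
those at odd depth.  For $v=(v_t)$ in $B$ or in $C$ put
\[
(N_jv)_s=\sum_{t\sim s}m_{st}\,U^j_{st}v_t ,
\]
the sum being over the neighbours of $s$.  Let $M_j\colon C\to B$ be the restriction of $N_j$ to $C$.  Then the
restriction of $N_j$ to $B$ is $M_j^*$.  Define $\psi$ by \eqref{eq:psi}; we normalise it at the end.

For a nonzero vector $v$ in $B$ or in $C$ write
\[
\Gamma_v=\Gamma(N_1v,\dots,N_kv),\qquad\mu(v)=\sum_t\norm{v_t}^2\sum_{s\sim t}m_{st}^2>0 .
\]
Let $n_\ell$ be the norm of the part of $v$ at depth $\ell$ (zero for $\ell>k$), and put
$z_\ell(v)=(4\theta)^\ell n_\ell^2$.

\begin{lemma}[the Gram matrices]\label{lem:tree}
Let $v$ be a nonzero vector in $B$ or in $C$, and let $\ell$ be an index for which $z_\ell(v)$ is largest.
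\begin{enumerate}
\item[(a)] $\norm{\Gamma_v-\mu(v)I}\le L\mu(v)$, where $L=4(r+1)$.
\item[(b)] $\mu(v)\le4\theta^{-2}z_\ell(v)$.
\item[(c)] If $\ell<k$, every eigenvalue of $\Gamma_v$ is at least $(\theta/4)^{\ell+2}\mu(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a\in M_k(\C)$ with $\norm a=1$.  In the expansion of $\ip{N_iv}{N_jv}$, the terms in which a unitary
meets its own adjoint add up to $\mu(v)\delta_{ij}$.  Thus
\[
\sum_{i,j}a_{ij}\bigl(\Gamma_v-\mu(v)I\bigr)_{ij}
=\sum_s\sum_{t,t'\sim s}m_{st}m_{st'}
\Bigl\langle v_t,\sum_{i,j:\,(i,t)\ne(j,t')}a_{ij}(U^i_{st})^*U^j_{st'}\,v_{t'}\Bigr\rangle .
\]
For fixed $s,t,t'$, the products in the innermost sum are distinct reduced words of length two.  By
\eqref{eq:Haagerup} and the Cauchy--Schwarz inequality, the modulus of the whole expression is at most
\[
4\sum_s\Bigl(\sum_{t\sim s}m_{st}\norm{v_t}\Bigr)^2\le4(r+1)\mu(v),
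\]
since no vertex has more than $r+1$ neighbours.  Take the supremum over $a$.

(b) At a vertex of depth $h$ the squared weights add up to at most $r\theta^{2h}+\theta^{2h-2}\le2\theta^{2h-2}$.
Hence $\mu(v)\le2\theta^{-2}\sum_h(\theta/4)^hz_h(v)\le4\theta^{-2}z_\ell(v)$.

(c) Let $c\in\C^k$ be a unit vector and put $V_{st}=\sum_jc_jU^j_{st}$.  For vertices $t$ and $s$ of depth
less than $k$, each of the operators
\[
\sum_{s'\in\ch(t)}V_{s't}^*V_{s't}-rI,\qquad\sum_{t'\in\ch(s)}V_{st'}V_{st'}^*-rI
\]
is a combination of distinct reduced words of length two whose coefficients have Euclidean norm at most
$\sqrt r$.  By \eqref{eq:Haagerup} both have operator norm at most $4\sqrt r=r/2$.  So the column
$(V_{s't})_{s'\in\ch(t)}$ is bounded below by $\sqrt{r/2}$, and the row $(V_{st'})_{t'\in\ch(s)}$ has operator
norm at most $\sqrt{3r/2}$.

The part of $\sum_jc_jN_jv$ at depth $\ell+1$ is the sum of a contribution from depth $\ell$ and one from depth
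$\ell+2$.  Distinct vertices have disjoint sets of children, so the two estimates give
\[
\Bigl\lVert\sum_jc_jN_jv\Bigr\rVert\ge\theta^\ell\sqrt{r/2}\;n_\ell-\theta^{\ell+1}\sqrt{3r/2}\;n_{\ell+2}.
\]
From $z_{\ell+2}(v)\le z_\ell(v)$ we get $\theta n_{\ell+2}\le n_\ell/4$.  As $\sqrt{r/2}\,(1-\sqrt3/4)\ge1$,
it follows that
\[
c^*\Gamma_vc\ge\theta^{2\ell}n_\ell^2=(\theta/4)^\ell z_\ell(v).
\]
By (b), $z_\ell(v)\ge(\theta/4)^2\mu(v)$.
\end{proof}

\begin{lemma}[the determinant]\label{lem:det}
There is an absolute constant $c_1$ such that, for every $v$ in $B$ or in $C$,
\[
k(\det\Gamma_v)^{1/k}\ge\Tr\Gamma_v-c_1\sum_{h=0}^k(h+2)\,z_h(v).
\]
\end{lemma}

\begin{proof}
We first note that, for $0<\varepsilon\le\frac12$ and $x\ge\varepsilon$,
\begin{equation}\label{eq:log}
\log x\ge x-1-4\log(1/\varepsilon)\,(x-1)^2 .
\end{equation}
For $x\ge\frac12$ this follows from $\log x\ge x-1-(x-1)^2$.  For $x<\frac12$ the right side is at most
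$\log\varepsilon$.

Let $v\ne0$, let $\ell$ be as in Lemma~\ref{lem:tree}, and put $\mu=\mu(v)$ and $c_2=4L^2\log(4/\theta)$.  We
claim that
\begin{equation}\label{eq:loss}
\Tr\Gamma_v-k(\det\Gamma_v)^{1/k}\le c_2(\ell+2)\mu .
\end{equation}
Let $x_1,\dots,x_k$ be the eigenvalues of $\Gamma_v/\mu$, so that $\sum_i(x_i-1)^2\le L^2$ by
Lemma~\ref{lem:tree}(a).  If $\ell=k$, then $\Tr\Gamma_v\le(1+L)k\mu$, which implies \eqref{eq:loss}.  If
$\ell<k$, Lemma~\ref{lem:tree}(c) allows us to use \eqref{eq:log} with $\varepsilon=(\theta/4)^{\ell+2}$.
Since $e^y\ge1+y$,
\[
k\Bigl(\prod_ix_i\Bigr)^{1/k}\ge k+\sum_i\log x_i\ge\sum_ix_i-c_2(\ell+2),
\]
which is \eqref{eq:loss}.  By Lemma~\ref{lem:tree}(b), the lemma holds with $c_1=4\theta^{-2}c_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}\textup{(ii)}]
By Lemma~\ref{lem:HJW} and \eqref{eq:Ggram}, $G(A|B)$ is the infimum of $\sum_vk(\det\Gamma_v)^{1/k}$ over the
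resolutions of the identity of $C$, and $G(A|C)$ is the infimum of the same sum over those of $B$.  For any
such resolution $\sum_v\Tr\Gamma_v=\sum_j\norm{M_j}^2=\norm\psi^2$.  There are $r^h$ vertices of depth $h$, so
$\sum_vz_h(v)\le(4\theta)^hr^hd=2^{-h}d$.  Since $\sum_{h\ge0}(h+2)2^{-h}=6$, Lemma~\ref{lem:det} gives
\[
\min\{G(A|B),G(A|C)\}\ge\norm\psi^2-6c_1d .
\]
A single edge at the root already contributes $kd$ to $\norm\psi^2$.  So the unit vector $\psi/\norm\psi$ has
the stated property with $c_0=6c_1$.

Suppose that \eqref{eq:G} holds with an exponent $\alpha>0$ in place of $k$, and that $k\ge2c_0$.  As
$G(A|BC)\le1$ and $1-x\ge e^{-2x}$ on $[0,\frac12]$, we get $2e^{-2c_0\alpha/k}\le1$, that is,
$\alpha\ge k\log2/(2c_0)$.
\end{proof}

\section{Interpretation}\label{sec:interpretation}

\subsection{Fisher information}
Let $X$ be square and invertible with $\norm X=1$, let $\ip XY=0$, and write $Y=XH+iKX$ with Hermitian $H,K$,
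as in \eqref{eq:HK}.  Regard $X$ as a pure state of $B\otimes C$.  Its marginals are $\sigma_B=XX^*$ and, up to
transposition, $\sigma_C=X^*X$.  Along the curve $X+tY$ the derivative of $\sigma_C$ at $t=0$ is
$\sigma_CH+H\sigma_C$.  Along $X+itY$ the derivative of $\sigma_B$ is $-(\sigma_BK+K\sigma_B)$.  Thus $2H$ and
$-2K$ are symmetric logarithmic derivatives, and the bases in Proposition~\ref{prop:split} are the optimal
measurements of Braunstein and Caves \cite{BC} for these two curves.  The two quantum Fisher informations are
$4\norm{XH}^2$ and $4\norm{KX}^2$, and their sum is $4\norm Y^2$.  Whatever information $C$ lacks about one
direction, $B$ has about the conjugate direction.

\subsection{Extendible states}
A state on $A\otimes B$ is \emph{$n$-extendible} if it is the common marginal on $A\otimes B_i$ of a state on
$A\otimes B_1\otimes\dots\otimes B_n$.  By the concavity of $\det^{1/k}$, every state has
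$G(A|B_1\cdots B_n)\le k(\det\rho_A)^{1/k}$.  Theorem~\ref{thm:G}(i) therefore gives a bound in which the
dimension of $B$ does not appear.

\begin{corollary}
Every $n$-extendible state with $\dim A=k$ satisfies $G(A|B)\le k(n^{-1}\det\rho_A)^{1/k}$.  In particular
$\Con(A|B)\le n^{-1/2}$ if $A$ is a qubit.
\end{corollary}

\subsection{The convex roof of the negativity}
The proposal of Kim, Das and Sanders \cite{KDS} is correct for a qubit, but not in general.

\begin{corollary}
The inequality $\sum_i\mathcal N(A|B_i)^2\le\mathcal N(A|B_1\cdots B_n)^2$ holds for all partners if
$\dim A=2$.  It fails for some pure state with $n=2$ if $\dim A$ is sufficiently large.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:CKW}.  For a unit vector whose marginal on $A$ has eigenvalues
$\lambda_1,\dots,\lambda_k$, we have $\mathcal N=\sum_{i\ne j}\sqrt{\lambda_i\lambda_j}$.  The inequality of
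the arithmetic and geometric means gives $(k-1)G\le\mathcal N\le k-1$, and these bounds pass to the convex
roofs.  The state of Theorem~\ref{thm:G}(ii) is thus a counterexample as soon as $1-c_0/k>1/\sqrt2$.
\end{proof}

The failure in high dimension is to be expected from the random states used in \cite{Lancien}, and we record it
only to delimit the first statement.

\section{A concluding remark}
Osborne and Verstraete \cite{OV} work with the tangle $\tau$, the convex roof of $4\det\rho_A$.  It satisfies
$\tau\ge\Con^2$, with equality for two qubits, so for larger partners one can also ask for the analogue of
\eqref{eq:CKW} with $\tau$ in place of $\Con^2$.  Our method gives this only up to a constant.  The function
$4t(1-t)$ is admissible, with $F(a,b)=4ab/(a+b)$.  For a pure state, Proposition~\ref{prop:cost}(a),
\eqref{eq:budget} and the concavity and monotonicity of $F$ yield
\[
\tau(A|B)+\tau(A|C)\le2F(\lambda_1,\lambda_2/2)=\frac{4\lambda_1\lambda_2}{1-\lambda_2/2}\le\frac43\,\tau(A|BC).
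\]
We do not know whether the factor $\frac43$ can be replaced by $1$.

\end{document}
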